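\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathrm{R}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ball}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Betti numbers of real multi-affine varieties]{Dimension-free bounds on the Betti numbers of real multi-affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basu and Perrucci proved that a real hypersurface defined by a multi-affine polynomial of degree $d$ has at most $2^{d-1}$ connected components, whatever the number of variables. We extend this result to every Betti number and to any number of equations, in terms of the graph that joins two variables when they occur in a common monomial. If this graph is $k$-colourable and $q=p+s-1\geq 1$, then the $p$-th Betti number of a variety defined by $s$ multi-affine polynomials of degree at most $d$ is at most $(4d)^{q(k+1)}$. For $d\geq 3$ and large $k$, this is optimal up to the constant factor in the base. For $d\ge3$ and $q\ge1$, we prove that a class of graphs admits a bound independent of the number of variables if and only if its clique numbers are bounded. We also show that the first Betti number of a multi-affine cubic hypersurface in $\R^n$ can be exponential in $n$, and that for fixed $d\geq3$ the largest sum of Betti numbers of a multi-affine hypersurface is $(d-1)^{n+O(\log n)}$.
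\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R$ is a real closed field. Homology and cohomology have rational coefficients. For a semi-algebraic set $S$ we write $b_p(S)=\dim\HH_p(S)$ and $b(S)=\sum_p b_p(S)$. The set of common zeros in $B\subset\R^n$ of a family $\mathcal P$ of polynomials is written $\Z(\mathcal P,B)$. The classical bound on its topology is exponential in $n$.

\begin{theorem}[Petrovski{\u\i} and Ole{\u\i}nik \cite{OP}, Thom \cite{T}, Milnor \cite{M}]\label{thm:OPTM}
If the polynomials in $\mathcal P$ have degree at most $d$, then $b(\Z(\mathcal P,\R^n))\leq d(2d-1)^{n-1}$.
\end{theorem}

\subsection{Multi-affine polynomials}
A polynomial is \emph{multi-affine} if it has degree at most one in each variable. Let $\A_{d,n}$ be the space of multi-affine polynomials of degree at most $d$ in $X_1,\dots,X_n$. Our starting point is the following sharp bound, in which $n$ does not appear.

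\begin{theorem}[Basu and Perrucci \cite{BP}]\label{thm:BP}
If $d\ge1$ and $P\in\A_{d,n}$, then $b_0(\Z(P,\R^n))\leq 2^{d-1}$.
\end{theorem}

Basu and Perrucci point out two limitations of this theorem: it concerns one equation, and only $b_0$. They give three multi-affine equations of degree at most $4$ with an unbounded number of isolated solutions. They also show that a multi-affine quartic hypersurface, intersected with a ball, can have $b_0+\dots+b_5$ exponential in $n$. They ask what happens for two equations, and for the higher Betti numbers of the whole hypersurface.

We remove both limitations by recording which variables are multiplied together.

\begin{definition}
Let $G$ be a graph on $[n]=\{1,\dots,n\}$. We denote by $\A_d(G)$ the span of the monomials $\prod_{i\in I}X_i$, where $I$ is a clique of $G$ with $0\le |I|\leq d$. For $d,s\geq1$ and $p\geq 0$ we set
\[
\beta_p(G;d,s)=\max_{P_1,\dots,P_s\in\A_d(G)} b_p(\Z(\{P_1,\dots,P_s\},\R^n)).
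\]
The chromatic number of $G$ is $\chi(G)$, and its clique number is $\omega(G)$.
\end{definition}

For the complete graph $K_n$ we have $\A_d(K_n)=\A_{d,n}$. If $I$ is an independent set of $G$, then every element of $\A_d(G)$ is affine in the variables $(X_i)_{i\in I}$ jointly. So $\chi(G)\leq k$ means that the variables fall into $k$ blocks, of arbitrary sizes, and the polynomials are affine in each block. For instance, all level sets of $k$-linear maps are of this kind. General multi-degree bounds, such as those of Basu and Rizzie \cite{BR}, apply to these sets but grow with the sizes of the blocks.

\section{Main Results}

In all statements, $q=p+s-1$. Theorem~\ref{thm:BP} is the case $q=0$.

\subsection{Bound on every Betti number}

\begin{theorem}\label{thm:upper}
If $\chi(G)\leq k$, then
\[
\beta_p(G;d,s)\leq 2s\,d^{s-1}\bigl(2(q+1)d^{q}\bigr)^k.
\]
In particular, $\beta_p(G;d,s)\leq(4d)^{q(k+1)}$ when $q\geq1$.
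\end{theorem}

For one polynomial $P\in\A_d(G)$, Theorems~\ref{thm:BP} and~\ref{thm:upper} combine into
\[
b_p(\Z(P,\R^n))\leq 2^{d-1}(4d)^{p\,\chi(G)}\qquad\text{for all }p\geq0 .
\]

The exponent in Theorem~\ref{thm:upper} is asymptotically optimal. Let $qK_k$ be the disjoint union of $q$ copies of $K_k$. Its chromatic number is $k$.

\begin{theorem}[Sharpness]\label{thm:lower}
Let $q\geq1$.
\begin{itemize}
\item[(a)] If $4\leq d\leq k$, then $\beta_p(qK_k;d,s)\geq\lfloor d/2\rfloor^{q(k-d+1)}-1$.
\item[(b)] There is an absolute constant $k_0$ such that $\beta_p(qK_k;3,s)\geq e^{qk/250}$ for all $k\geq k_0$.
\end{itemize}
\end{theorem}

Thus for $d\geq3$, $q\ge1$ and $k$ large in terms of $d$, the maximum of $\beta_p(G;d,s)$ over all $k$-colourable graphs is $(\Theta(d))^{qk}$, with absolute implied constants.

\subsection{When a dimension-free bound exists}
Graphs of bounded clique number can have arbitrarily large chromatic number. The Betti numbers nevertheless remain bounded on them.

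\begin{theorem}\label{thm:clique}
For all $d,s,p,w$ there is $M$ with the following property. Let $\omega(G)\leq w$ and $P_1,\dots,P_s\in\A_d(G)$. Then there is a polynomial map from $\Z(\{P_1,\dots,P_s\},\R^n)$ to a variety defined by $s$ polynomials of degree at most $d$ in at most $M$ variables, which induces isomorphisms on $\HH_0,\dots,\HH_p$. In particular,
\[
\beta_p(G;d,s)\leq d(2d-1)^{M-1}.
\]
\end{theorem}

A graph with $\omega(G)\geq qk$ contains $qK_k$ as a subgraph, and unused variables do not affect Betti numbers. So Theorems~\ref{thm:lower} and~\ref{thm:clique} give a complete criterion.

\begin{corollary}\label{cor:criterion}
Let $d\geq3$ and $(p,s)\neq(0,1)$. Then $\beta_p(G;d,s)$ is bounded on a class of graphs if and only if $\omega(G)$ is bounded on that class.
\end{corollary}

It is tempting to merge Theorems~\ref{thm:upper} and~\ref{thm:clique} into a bound exponential in $\omega(G)$. In general no such bound holds.

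\begin{theorem}\label{thm:super}
Let $d\geq4$ and $q\geq3$. For every $C>1$ there is a graph $G$ with $\beta_p(G;d,s)>C^{\omega(G)}$.
\end{theorem}

\subsection{Arbitrary multi-affine hypersurfaces}
A non-empty real quadric is contractible or has the homotopy type of a sphere. Together with Theorems~\ref{thm:BP} and~\ref{thm:lower}, this yields the following.

\begin{corollary}\label{cor:dichotomy}
The maximum of $b_p(\Z(P,\R^n))$ over $P\in\A_{d,n}$ is bounded independently of $n$ if $p=0$ or $d\leq2$. In every other case it grows exponentially in $n$. For $p\geq1$, $d\geq4$ and $n\geq pd$, it is at least $\lfloor d/2\rfloor^{n-pd}-1$.
\end{corollary}

This answers the question of \cite{BP} on higher Betti numbers for every pair $(d,p)$. Their question on two equations is the case $(p,s)=(0,2)$ of Corollary~\ref{cor:criterion}. For the sum of the Betti numbers we determine the exact base of the exponential.

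\begin{theorem}\label{thm:total}
For $3\leq d<n$,
\[
\frac{(d-1)^{n-d}}{2n}\ \leq\ \max_{P\in\A_{d,n}}b(\Z(P,\R^n))\ \leq\ 4(n+1)(d-1)^n .
\]
\end{theorem}

The upper bound is a standard count of critical points and holds for all polynomials of degree at most $d$. So multi-affine hypersurfaces have the same growth rate as arbitrary ones.

\begin{remark}
Theorems~\ref{thm:BP}, \ref{thm:upper} and~\ref{thm:clique} fail if $\R^n$ is replaced by a cube. The equation $X_1X_2+X_3X_4+\dots+X_{2l-1}X_{2l}=l$ has exactly $2^l$ solutions in $[-1,1]^{2l}$, and its graph is a matching.
\end{remark}

\section{Proofs of the main results}

By semi-algebraic triviality and the Tarski--Seidenberg principle \cite{BPR}, we may assume that $\R=\mathbb R$. We write $\Ball^m$ for the closed unit ball in $\R^m$ and $\Sph^{m-1}$ for its boundary. We use the following standard facts about semi-algebraic sets and continuous semi-algebraic maps (see \cite{Iv,Sp}).

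\begin{itemize}
\item[(F1)] (Mayer--Vietoris.) In $\R^n$ or in a closed ball, if $\{F=0\}\neq\emptyset$, then
$\widetilde\HH_j(\{F=0\})\cong\widetilde\HH_j(\{F\leq0\})\oplus\widetilde\HH_j(\{F\geq0\})$.
\item[(F2)] (Vietoris--Begle.) Suppose that all fibres of a map between compact sets have the homology of a point in degrees $\leq r$. Then the map induces isomorphisms on homology in degrees $\leq r$.
\item[(F3)] (Compact supports.) Let $X$ be locally compact. A closed subset $X'$ gives a long exact sequence
\[
\cdots\to\HH^j_c(X\setminus X')\to\HH^j_c(X)\to\HH^j_c(X')\to\HH^{j+1}_c(X\setminus X')\to\cdots.
\]
If all fibres of a map $X\to\R^l$ have $\HH_c^j=0$ for $j\leq r$, then $\HH^j_c(X)=0$ for $j\leq r$, by the Leray spectral sequence.
\end{itemize}

Recall that $\HH_c^*$ vanishes for a closed half-space, and is concentrated in degree $m$ for a relatively open convex set of dimension $m$.

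\subsection{Proof of Theorem~\ref{thm:upper}}
We first prove a statement of Lefschetz type, which cuts each block down to dimension $q+1$. We then replace each block by a sphere of dimension $q$ and count critical points.

\begin{proposition}\label{prop:lefschetz}
Let $V$ be a Euclidean space with $\dim V\geq p+s$, and let
\[
Z=\{(x,y)\in V\times\R^l \mid A(y)x+a(y)=0\},
\]
where the linear map $A(y):V\to\R^s$ and the vector $a(y)$ depend polynomially on $y$. There is a linear subspace $W\subset V$ of dimension $p+s$ such that $\HH_p(Z\cap(W\times\R^l))\to\HH_p(Z)$ is surjective.
\end{proposition}

\begin{proof}
Let $K$ be the $p$-skeleton of a triangulation of a compact semi-algebraic deformation retract of $Z$. Then $\HH_p(K)\to\HH_p(Z)$ is surjective. Put $E_y=(\ker A(y))^\perp$, which has dimension at most $s$. Let $U$ be the closure of the set of unit vectors that lie in $E_y$ for some $(x,y)\in K$. It is compact and semi-algebraic, and $\dim U\leq p+s-1$. Hence
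\[
\{(v,w_1,\dots,w_{p+s})\in U\times V^{p+s}\mid v\perp w_i\text{ for all }i\}
\]
has dimension less than $\dim V^{p+s}$. So generic vectors $w_1,\dots,w_{p+s}$ span a subspace $W$ with $W^\perp\cap U=\emptyset$.

Let $\pi_W$ and $\pi_{E_y}$ be the orthogonal projections. By compactness there is $c>0$ such that $|\pi_Wv|\geq c|v|$ whenever $(x,y)\in K$ and $v\in E_y$. The adjoint of $\pi_W:E_y\to W$ is $\pi_{E_y}:W\to E_y$, which therefore has a right inverse of norm at most $1/c$. Thus for each $(x,y)\in K$ there is $x'\in W$ with $A(y)x'=A(y)x$ and $|x'|\leq|x|/c$.

It follows that for large $\rho$ the compact set
\[
\widetilde K=\{(x,y,x')\in K\times W\mid (x',y)\in Z,\ |x'|\leq\rho\}
\]
projects to $K$ with non-empty convex fibres. By (F2), the map $(x,y,x')\mapsto(x,y)$ induces a surjection $\HH_p(\widetilde K)\to\HH_p(Z)$. The homotopy $((1-\tau)x+\tau x',y)$, $0\le\tau\le1$, stays in $Z$ and moves this map into $Z\cap(W\times\R^l)$.
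\end{proof}

\begin{lemma}\label{lem:count}
Let $Y=\prod_{i=1}^l\Sph^{m_i}$, and let $F$ be a polynomial on $\prod_i\R^{m_i+1}$ of degree at most $e+1$, where $e\geq1$. Then
\[
b(Y\cap\{F\leq0\})\leq\prod_{i=1}^l2(m_i+1)e^{m_i}.
\]
\end{lemma}

\begin{proof}
The set is a deformation retract of $Y\cap\{F\leq\eps\}$ for a small regular value $\eps>0$. Adding a small generic linear form to $F$ preserves the latter set up to diffeomorphism and makes $F|_Y$ a Morse function. Its critical points give non-singular solutions $(x,\mu)$ of
\[
\nabla_{x_i}F=\mu_ix_i,\qquad |x_i|^2=1\qquad(1\leq i\leq l).
\]
Apply the multi-homogeneous B\'ezout theorem \cite{MS} with the $l+1$ groups of variables $x,\mu_1,\dots,\mu_l$. The number of isolated solutions is at most the coefficient of $h^{\sum(m_i+1)}z_1\cdots z_l$ in $\prod_i2h(eh+z_i)^{m_i+1}$. This coefficient is the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
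Write $P=(P_1,\dots,P_s)$, and split the variables into $k$ blocks in each of which $P$ is affine. Add unused variables to the small blocks, and apply Proposition~\ref{prop:lefschetz} to each block in turn. This does not decrease $b_p$, so we may assume that every block is $\R^{q+1}$. After a scaling, $Z=\Z(P,B)$ is a deformation retract of the whole variety, where $B=(\Ball^{q+1})^k$.

We pass to a single inequality by a construction of Agrachev \cite{Ag}, which is also used in \cite{BP}. Let $F(\lambda,x)=\langle\lambda,P(x)\rangle$ and
\[
\widehat S=(\Ball^s\times B)\cap\{F\leq0\},\qquad S_0=(\Sph^{s-1}\times B)\cap\{F\leq0\}.
\]
The fibre of $\widehat S\setminus S_0$ over $x\in B$ is the open $s$-ball if $x\in Z$. Otherwise it is homeomorphic to a closed half-space. By (F3),
\[
\HH_c^{q+1}(\widehat S\setminus S_0)\cong\HH_c^{p+s}(\R^s\times Z)\cong\HH^p(Z).
\]
The set $\widehat S$ deformation retracts to $\{0\}\times B$, so it is contractible. Hence $b_p(Z)\leq b_q(S_0)$.

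For $1\leq i\leq k$ let $S_i=S_0\cap\{|x_1|=\dots=|x_i|=1\}$, where $x_j$ is the $j$-th block. Consider the map on $S_{i-1}\setminus S_i$ that forgets $x_i$. Each fibre is cut out of an open $(q+1)$-ball by one weak affine inequality. So it is empty, or the whole ball, or homeomorphic to a closed half-space. By (F3), $\HH^q_c(S_{i-1}\setminus S_i)=0$, and $\HH^q(S_{i-1})\to\HH^q(S_i)$ is injective. Therefore $b_p(Z)\leq b_q(S_k)$.

Lemma~\ref{lem:count}, with $Y=\Sph^{s-1}\times(\Sph^q)^k$ and $e=d$, now gives the first bound. The second follows because $s-1\leq q$ and $2s\leq2(q+1)\leq4^q$ for $q\geq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
The idea is that, after adding a few variables and a quadratic form with one negative square, any polynomial becomes a limit of polynomials that are multi-affine in suitable coordinates. Each negative square then costs either one equation or one homological degree.

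\begin{lemma}\label{lem:coordinates}
Let $n>r\geq3$. There are linear coordinates $(u,v,t)\in\R^{n-r}\times\R^{r-1}\times\R$ on $\R^n$ with the following properties.
\begin{itemize}
\item[(i)] The form $|v|^2-t^2$ is multi-affine in $X_1,\dots,X_n$.
\item[(ii)] For each polynomial $f(u)$ of degree $e\leq r+1$, there is $\tilde f\in\A_{e,n}$ with $\tilde f(u,0,0)=f(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $r\geq3$, the cone $|v|^2=t^2$ in $\R^r$ is not contained in a finite union of hyperplanes. So it contains vectors $c_1,\dots,c_n$, any $r$ of which are independent. Put $(v,t)=\sum_iX_ic_i$, and complete these forms to a coordinate system. The coefficient of $X_i^2$ in $|v|^2-t^2$ is zero, which proves (i).

A non-zero vector of $L=\{v=0,t=0\}$ has more than $r$ non-zero coordinates $X_i$. Hence any $n-r$ of the forms $X_i|_L$ span the dual of $L$. If $|I|\leq r$, the product of $\prod_{i\in I}X_i$ with a linear form therefore agrees on $L$ with a combination of square-free monomials of degree $|I|+1$. Induction on the degree gives (ii).
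\end{proof}

Spanning statements such as (ii) are familiar in zonotopal algebra \cite{HR}. For $f$ as in (ii) and $\eps>0$, define the multi-affine polynomial
\begin{equation}\label{eq:lift}
f^{[\eps]}=\tilde f+\eps^{-2}(|v|^2-t^2).
\end{equation}
In the coordinates $(u,\nu,\tau)$ given by $v=\eps\nu$ and $t=\eps\tau$, it converges coefficientwise to $f(u)+|\nu|^2-\tau^2$ as $\eps\to0$.

\begin{definition}
A polynomial $f$ on $\R^l$ has \emph{$N$ wells at level $c$} if there are disjoint compact sets $W_1,\dots,W_N$ and points $w_i\in W_i$ such that $f(w_i)<c$, and $f>c$ on $\partial W_i$.
\end{definition}

\begin{lemma}\label{lem:wells}
Suppose that $f$ has $N$ wells at level $c$. Let $F_\eps$ be polynomials on $\R^l\times\R^p$ that converge locally uniformly to $f(w)-|\tau|^2$. Then $b_p(\Z(F_\eps-c,\R^{l+p}))\geq N-1$ for small $\eps$.
\end{lemma}

\begin{proof}
Assume $c=0$ and $N\ge2$. Choose $0<\delta<\rho$ so that $f>\delta^2$ on each $\partial W_i$, and $f<\rho^2$ on each segment $[w_N,w_j]$. For small $\eps$, the set $X=\{F_\eps\leq0\}$ misses each $\partial W_i\times\delta\Ball^p$. It also contains the $p$-spheres
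\[
\Gamma_j=\partial\bigl([w_N,w_j]\times\rho\Ball^p\bigr),\qquad j<N.
\]
View $\Sph^p$ as the one-point compactification of $\{|\tau|<\delta\}$. For $i<N$ define $\psi_i:X\to\Sph^p$ by $\psi_i(w,\tau)=\tau$ if $w\in W_i$ and $|\tau|<\delta$, and by $\psi_i=\infty$ elsewhere. This map is continuous. Its degree on $\Gamma_j$ is $\pm1$ if $i=j$, and $0$ otherwise. So the $\Gamma_j$ are independent in $\widetilde\HH_p(X)$, and (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Use Lemma~\ref{lem:coordinates} with $n=k$ and $r=d-1$, and let
\[
f(u)=\sum_{i=1}^{k-d+1}\ \prod_{a=1}^{\lfloor d/2\rfloor}(u_i-a)^2 .
\]
Let $P_\eps\in\A_d(qK_k)$ be the sum of $q$ copies of $f^{[\eps]}$ in disjoint sets of variables, indexed by superscripts. In the rescaled coordinates it converges to
\[
\sum_{j=1}^q\bigl(f(u^j)+|\nu^j|^2\bigr)-\sum_{j=1}^q(\tau^j)^2 .
\]
The first sum is non-negative and has exactly $N=\lfloor d/2\rfloor^{q(k-d+1)}$ zeros. So it has $N$ wells at a small level $c>0$. Take the $s$ equations
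\[
P_\eps=c,\qquad \tau^1=\dots=\tau^{s-1}=0 .
\]
The last $s-1$ are linear, and they leave $q-s+1=p$ negative squares. Lemma~\ref{lem:wells} gives $b_p\geq N-1$.
\end{proof}

A cubic polynomial has at most one strict local minimum, so part (b) needs another source of wells. We take them from a random cubic form on a sphere.

\begin{lemma}\label{lem:cubic}
For all large $m$ there is a cubic form $H$ on $\R^m$ with the following property. For each $q\geq1$, put $\mathcal H=H(u^1)+\dots+H(u^q)$. Then for some $c$, at least $(e^{m/100}/2)^q$ connected components of $(\Sph^{m-1})^q\cap\{\mathcal H\leq c\}$ meet $\{\mathcal H<c\}$.
\end{lemma}

\begin{proof}
Let $H=m^{-1/2}\sum J_{ijl}u_iu_ju_l$ with independent standard Gaussian coefficients. It is almost surely a Morse function on $\Sph^{m-1}$. Let $C_i(a)$ be the number of its critical points of index $i$ with value less than $a$, and put $E=\sqrt{8/3}$. Auffinger, Ben Arous and \v Cern\'y \cite[Theorem 2.5]{ABC} proved that, for $a\leq-E$,
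\[
\lim_{m\to\infty}\frac1m\log\mathbb E\,C_i(a)=\Theta_i(a):=\frac{\log2}2-\frac{a^2}8-\frac{3(i+1)}4\int_a^{-E}\sqrt{z^2-E^2}\,dz .
\]
On $(-\infty,-E)$ the function $\Theta_0$ is strictly increasing and exceeds $\Theta_1$. Moreover $\Theta_0(-E)=\frac12\log2-\frac13>\frac1{100}$. So we can fix $a$ and $\eta>0$ with $a+\eta<-E$ and
\[
\Theta_0(a)>\max\{1/100,\ \Theta_0(a-\eta),\ \Theta_1(a+\eta)\}.
\]
Taking expectations, for large $m$ there is a form $H$, Morse on the sphere, with
\[
N:=C_0(a)-C_0(a-\eta)-C_1(a+\eta)\geq e^{m/100}.
\]
A component of $\Sph^{m-1}\cap\{H<a+\eta\}$ with $j$ local minima contains at least $j-1$ critical points of index one. Hence there are $N$ components $U_1,\dots,U_N$ on which the minimum of $H$ lies in $[a-\eta,a)$.

The minimum $h$ of $\mathcal H$ on a product $U_{i_1}\times\dots\times U_{i_q}$ lies in $[qa-q\eta,qa)$, and $\mathcal H>h+\eta$ on the boundary of the product. For some $c$, at least $N^q/q\geq(N/2)^q$ of the products have $h\in[c-\eta,c)$. Each of these contains a component of the required kind.
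\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $m=\lfloor k/2\rfloor-2$. We use $2m+4$ variables in each copy of $K_k$. On $m+3$ of them take the coordinates $(u,v,t)$ of Lemma~\ref{lem:coordinates}, with $r=3$. On the other $m+1$ take linear coordinates $(x,z)\in\R\times\R^m$ such that $w=x^2-|z|^2$ is multi-affine in the original variables. This is possible because the form $w$ has a basis of isotropic vectors.

Put $h(u)=|u|^2+\frac32$ and
\[
f_0=(w-1)^2+x\,h(u)-2\langle z,u\rangle .
\]
For $x>0$ we have
\[
f_0=\Bigl((w-1)^2+\frac wx+\frac x2\Bigr)+x\,\Bigl|u-\frac zx\Bigr|^2 .
\]
As a function of $(w,x)$, the first bracket has a critical point at $(\frac12,1)$. Its value there is $\frac54$, and its Hessian $\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)$ is positive definite. So $f_0-\frac54$ vanishes on the sphere $\{x=1,\ z=u,\ |u|^2=\frac12\}$ and is positive at all other nearby points.

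Let $\Phi$ be the sum of $q$ copies of $f_0-\frac54+|\nu|^2$ in disjoint variables. It vanishes on a product $Y$ of $q$ spheres, and is positive on $U\setminus Y$ for a neighbourhood $U$ of $Y$. Take $H$ from Lemma~\ref{lem:cubic}. By homogeneity, for some $c$ the set $Y\cap\{\mathcal H\leq c\}$ has $N\geq(e^{m/100}/2)^q$ components that meet $\{\mathcal H<c\}$. Choose disjoint compact neighbourhoods $W_i\subset U$ of these components, each meeting no other component. Then $\Phi>0$ on the compact sets $\partial W_i\cap\{\mathcal H\leq c\}$. So for small $\delta>0$ the polynomial $\Phi+\delta\mathcal H$ has $N$ wells at level $\delta c$.

Now consider the multi-affine cubic
\[
x\,\tilde h-2\langle z,u\rangle-\tfrac54+\delta\widetilde H+\eps^{-2}(|v|^2-t^2)+2\eps^{-1}t\,(w-1),
\]
and let $P_\eps\in\A_3(qK_k)$ be the sum of $q$ copies of it. In each copy make the invertible polynomial change of coordinates $v=\eps\nu$, $t=\eps(\tau+w-1)$. Since
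\[
-(\tau+w-1)^2+2(\tau+w-1)(w-1)=(w-1)^2-\tau^2,
\]
the polynomial $P_\eps$ then converges to $\Phi+\delta\mathcal H-\sum_j(\tau^j)^2$. Each $\tau^j=\eps^{-1}t^j-w^j+1$ belongs to $\A_2(qK_k)$. By Lemma~\ref{lem:wells}, for small $\eps$ the equations $P_\eps=\delta c$ and $\tau^1=\dots=\tau^{s-1}=0$ define a variety with $b_p\geq N-1$. This is at least $e^{qk/250}$ once $k$ exceeds an absolute constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clique}}
There are two steps. First we write the $P_i$ as polynomials in boundedly many forms $g_1,\dots,g_m$, which still lie in $\A_d(G)$ and whose differentials are independent outside a set of large codimension. This follows the regularization method of Schmidt \cite{Sch} and of Ananyan and Hochster \cite{AH}. Then we use Ramsey's theorem to show that taking preimages under $g=(g_1,\dots,g_m)$ preserves homology in low degrees. This second step is false for general real forms, as $g=\sum X_i^2$ shows.

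We need two known results.
\begin{itemize}
\item[(R1)] (\cite{Sch}, \cite[Theorem A]{AH}.) Let $h$ be a complex form of degree $e\geq2$ such that $\{\nabla h=0\}\subset\mathbb C^n$ has codimension at most $c$. Then $h$ is a sum of at most $r(e,c)$ products of two forms of positive degree. If $h$ is real, taking real parts gives such an expression with real forms and at most twice as many terms.
\item[(R2)] (Erman, Sam and Snowden \cite[Theorem 1.2]{ESS}.) Let $\mathcal S=\bigoplus_{j\ge0}\mathcal S_j$ be a graded ring, where $\mathcal S_0$ is a field of characteristic zero. Suppose that no non-zero homogeneous element of positive degree is killed by all derivations of negative degree. Then any homogeneous lift of a basis of $\mathcal S_+/\mathcal S_+^2$ freely generates $\mathcal S$ as a polynomial ring.
\end{itemize}

By a \emph{proper derivative} of a form $h$ of degree $e$ we mean a form $\partial_{v_1}\cdots\partial_{v_j}h$, where $1\leq j<e$ and the $v_i$ are real vectors. Results like the next lemma are proved by Bik, Draisma, Lampert and Ziegler \cite{BDLZ}. We include a short proof of the version we need.

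\begin{lemma}\label{lem:derivatives}
For all $e\geq2$ and $r$ there is $M_0$ with the following property. If a real form $h$ of degree $e$ is a sum of $r$ products of two real forms of positive degree, then $h$ is a polynomial in at most $M_0$ of its proper derivatives.
\end{lemma}

\begin{proof}
Otherwise, choose for each $i$ a counterexample $h_i$ to the value $M_0=i$. Fix a non-principal ultrafilter. Let $\mathcal S_j$ be the ultrapower of the space of real forms of degree $j$ in $X_1,X_2,\dots$, and let $\mathcal S=\bigoplus_j\mathcal S_j$. Each sequence $v$ of vectors gives a derivation $\partial_v$ of $\mathcal S$ of degree $-1$. A homogeneous element of positive degree killed by all $\partial_v$ is zero, so (R2) applies.

The element $h=(h_i)$ lies in $\mathcal S_+^2$. Let $A$ be the graded $\mathcal S_0$-algebra generated by all $\partial_{v_1}\cdots\partial_{v_j}h$ with $1\leq j<e$. It is stable under every $\partial_v$. We prove the following by induction on $j$:
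\begin{center}
if $f\in\mathcal S_+^2$ is homogeneous of degree $j$ and all $\partial_vf$ lie in $A$, then $f\in A_+^2$.
\end{center}
By the induction hypothesis, $A_+/A_+^2\to\mathcal S_+/\mathcal S_+^2$ is injective in degrees less than $j$. Lift a basis of $A_+/A_+^2$ in these degrees to homogeneous elements $y_\alpha\in A$. By (R2), they extend to a set $\{y_\alpha\}\cup\{z_\beta\}$ of free homogeneous generators of $\mathcal S$. Every element of $A$ of degree less than $j$ is a polynomial in the $y_\alpha$. This applies to $\partial_vf$ and to $\partial_vy_\alpha$.

Since $f\in\mathcal S_+^2$, it involves only generators of degree less than $j$. Suppose that it involves some $z_\beta$, and let $z$ be one of largest degree. The commutator of $\partial/\partial z$ and $\partial_v$ is a derivation. It kills every $y_\alpha$. It also kills every $z_\beta$ with $\deg z_\beta\leq\deg z$, because $\deg\partial_vz_\beta<\deg z$. So it kills $f$, and
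\[
\partial_v\frac{\partial f}{\partial z}=\frac{\partial}{\partial z}\partial_vf=0\qquad\text{for all }v.
\]
But $\partial f/\partial z$ is non-zero and of positive degree, a contradiction. So $f$ involves only the $y_\alpha$, and $f\in A_+^2$.

In particular $h\in A$, so $h$ is a polynomial in finitely many of its proper derivatives. The same then holds for infinitely many $h_i$, with the same number of derivatives. This contradicts the choice of the $h_i$.
\end{proof}

For a polynomial map $g:\R^n\to\R^m$, let $\Sigma(g)$ be the set of points where $dg$ is not surjective. We put $\dim\emptyset=-\infty$.

\begin{proposition}\label{prop:regular}
For all $d,s$ and every function $N:\mathbb N\to\mathbb N$, there is $M$ with the following property. For every graph $G$ on $[n]$ and all $P_1,\dots,P_s\in\A_d(G)$, there are $m\leq M$ forms $g_1,\dots,g_m\in\A_d(G)$ of positive degree, and polynomials $\Phi_i$ of degree at most $d$, such that
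\[
P_i=\Phi_i(g_1,\dots,g_m)\quad(1\le i\le s),\qquad \dim\Sigma(g)<n-N(m).
\]
\end{proposition}

\begin{proof}
The vector space $\A_d(G)$ is closed under taking derivatives and homogeneous components. Start with the list of homogeneous components of positive degree of the $P_i$.

Suppose that the current list has $m$ members. Let $h$ be a non-trivial linear combination of members of one degree $e$. Call $h$ \emph{bad} if $h=0$, or if $e\geq2$ and $\{\nabla h=0\}\subset\mathbb C^n$ has codimension less than $N(m)+m$. If a bad $h$ exists, delete a member that occurs in it. If moreover $h\neq0$, add the non-zero proper derivatives of $h$ supplied by (R1) and Lemma~\ref{lem:derivatives}. The new list lies in $\A_d(G)$, and the algebra it generates contains the old list.

Let $m_e$ be the number of members of degree $e$. Each step lowers $(m_d,\dots,m_1)$ in the lexicographic order. The new tuple lies in a finite set determined by the old tuple, $d$ and $N$. By K\"onig's lemma, the process stops with $m$ bounded in terms of $d$, $s$ and $N$. Since the $g_a$ are forms of positive degree, the $\Phi_i$ can be taken of degree at most $d$.

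For $\lambda\in\Sph^{m-1}$, let $h$ be the top-degree part of $\langle\lambda,g\rangle$. It is not bad. If $h$ is linear, then $\langle\lambda,g\rangle$ has no critical points. Otherwise, the points at infinity of its complex critical set satisfy $\nabla h=0$. So that set has dimension at most $n-N(m)-m$. The set $\Sigma(g)$ is the union over $\lambda$ of the real critical sets, and hence has dimension at most $n-N(m)-1$.
\end{proof}

\begin{proposition}\label{prop:fibres}
Let $g_1,\dots,g_m\in\A_d(G)$ be forms of positive degree with $\dim\Sigma(g)<n-N$. Suppose that every set of more than $N$ vertices of $G$ contains an independent set of size $m+p+2$. Then for every closed semi-algebraic set $T\subset\R^m$, the map $\HH_j(g^{-1}(T))\to\HH_j(T)$ is an isomorphism for $j\leq p$.
\end{proposition}

\begin{proof}
For $J\subset[n]$ with $|J|\leq N$, let $\pi_J$ be the projection that forgets the coordinates in $J$. The set $\pi_J(\Sigma(g))$ has measure zero. So does the set of critical values of $\pi_J$ on the manifold $g^{-1}(0)\setminus\Sigma(g)$. Choose a box $B=\prod_i[a_i^-,a_i^+]$, with $a_i^-<0<a_i^+$, such that no vector $(a_i^{\pm})_{i\notin J}$ lies in either set, for any such $J$ and any choice of signs.

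Let $B'$ be the union of the faces of $B$ of dimension at most $N$. By the choice of $B$, the restriction of $g$ to the affine span of such a face is a submersion at each of its zeros. By compactness, $g$ is a submersion on every open face of $B'$ over some neighbourhood of $0\in\R^m$. By Thom's first isotopy lemma \cite[Part I, \S1.5]{GM}, $g|_{B'}$ is a trivial fibration over a small closed ball $D$ centred at $0$.

For a closed semi-algebraic set $E\subset D$, put $B_E=B\cap g^{-1}(E)$ and $B'_E=B'\cap g^{-1}(E)$. We claim that
\begin{equation}\label{eq:skeleton}
\HH^j(B_E)\cong\HH^j(B'_E)\qquad\text{for }j\leq p.
\end{equation}
Let $F$ be an open face of $B$ of dimension greater than $N$. Among the coordinates that vary on $F$, choose an independent set $I$ of size $m+p+2$. The map $g$ is affine in $(x_i)_{i\in I}$. So each non-empty fibre of
\[
F\cap g^{-1}(E)\ni x\longmapsto\bigl((x_i)_{i\notin I},\,g(x)\bigr)
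\]
is a relatively open convex set of dimension at least $p+2$. By (F3), $\HH^j_c(F\cap g^{-1}(E))=0$ for $j\leq p+1$. Adding these faces to $B'$ one at a time, in order of dimension, proves \eqref{eq:skeleton}.

The set $B_D$ is star-shaped about the origin, because $|g(\tau x)|\leq|g(x)|$ for $0\leq\tau\leq1$. For $y\in D$ and $j\leq p$ we have
\[
\HH^j(B_{\{y\}})\cong\HH^j(B'_{\{y\}})\cong\HH^j(B'_D)\cong\HH^j(B_D).
\]
So every fibre $B_{\{y\}}$ has the homology of a point in degrees $\leq p$. By (F2), $g:B_E\to E$ induces isomorphisms in these degrees.

Now let $E\subset\R^m$ be any compact semi-algebraic set. Since the $g_a$ are homogeneous, the same conclusion holds for $g:\rho B\cap g^{-1}(E)\to E$ for all large $\rho$. Passing to the direct limit over $\rho$ gives it for $g^{-1}(E)\to E$. Finally, take $E=T\cap\rho\Ball^m$ and pass to the direct limit again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
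By Ramsey's theorem there is $N(m)$ such that every graph with more than $N(m)$ vertices and clique number at most $w$ has an independent set of size $m+p+2$. Apply Proposition~\ref{prop:regular} with this function. Then apply Proposition~\ref{prop:fibres} to $T=\Z(\{\Phi_1,\dots,\Phi_s\},\R^m)$, whose preimage is the given variety. The numerical bound follows from Theorem~\ref{thm:OPTM}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:super}}
We take many copies of \eqref{eq:lift} and couple their negative squares so that at most three survive, while keeping the clique number small.

Let $\theta(a)=a_1^2+a_2^2-a_3^2$ and fix $\gamma>0$. Davies \cite[Theorem 5]{Da} proved that there is an integer $\rho>0$ such that every subset of $\mathbb Z^3$ of upper density at least $\gamma$ contains points $a,b$ with $\theta(a-b)=\rho^2$. Call a set \emph{free} if it contains no such pair.

There is a cube $\Lambda=[-l,l]^3\cap\mathbb Z^3$ all of whose free subsets have fewer than $\gamma|\Lambda|$ points. Otherwise, choose a free subset of density at least $\gamma$ in each cube, and translate it by a uniformly random point of the cube. A weak limit of these random sets is a random free set that contains each point with probability at least $\gamma$. By Fatou's lemma its expected upper density is at least $\gamma$, a contradiction.

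For $a,b\in\Lambda$ put $L_{ab}=1-\theta(a-b)/\rho^2$. On the hyperplane $\sum_a\tau^a=0$ we have
\[
\sum_{a,b}L_{ab}\tau^a\tau^b=2\rho^{-2}\,\theta\Bigl(\sum_a\tau^aa\Bigr).
\]
So $L$ is negative semidefinite on a subspace of codimension at most $3$. Choose $\kappa>1$ such that $Q=(\kappa-1)\mathrm{Id}-\kappa L$ is non-singular. It has $i_0\leq3$ negative eigenvalues.

Let $f(u)=u^2(u-1)^2$, and use Lemma~\ref{lem:coordinates} with $n=4$ and $r=3$. For each $a\in\Lambda$ take a copy $f_a^{[\eps]}$ of \eqref{eq:lift} in its own four variables. With further new variables $Y_j,Y_j'$, put
\[
P_\eps=\sum_af_a^{[\eps]}-\kappa\eps^{-2}\sum_{a\neq b}L_{ab}t^at^b+\sum_{j=1}^{q-i_0}Y_jY_j' .
\]
This polynomial is multi-affine of degree $4$. It lies in $\A_4(G)$, where $G$ joins $Y_j$ to $Y_j'$, and joins the variables of copy $a$ to those of copy $b$ whenever $L_{ab}\neq0$. The copies met by a clique form a free set, so $4\le\omega(G)\leq4\gamma|\Lambda|$.

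In the rescaled coordinates, $P_\eps$ converges to
\[
\sum_a\bigl(f(u^a)+|\nu^a|^2\bigr)+\langle Q\tau,\tau\rangle+\sum_jY_jY_j'.
\]
This is $\sum_af(u^a)$ plus a non-degenerate quadratic form of index $q$ in the other variables. Diagonalize that form, and set $s-1$ of its negative coordinates to zero by linear equations. The remaining non-negative part has $2^{|\Lambda|}$ zeros, and hence that many wells. Lemma~\ref{lem:wells} gives
\[
\beta_p(G;4,s)\geq2^{|\Lambda|}-1\geq2^{\omega(G)/(4\gamma)}-1 .
\]
Since $\gamma$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:total}}
For the upper bound, scale so that $\Z(P,\Ball^n)$ is a deformation retract of $\Z(P,\R^n)$. The projection $\Sph^n\to\Ball^n$ has a section. So each of the sets $\Ball^n\cap\{\pm P\leq0\}$ is homeomorphic to a retract of its preimage in $\Sph^n$. Lemma~\ref{lem:count} with $e=d-1$, together with (F1), gives the bound.

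For the lower bound we use sums of Chebyshev polynomials, as in Chmutov's construction of nodal hypersurfaces. Take $r=d$ in Lemma~\ref{lem:coordinates}, and let $f=\sum_{i=1}^{n-d}T_d(u_i)$. The Chebyshev polynomial $T_d$ has $d-1$ non-degenerate critical points, with value $1$ at the maxima and $-1$ at the minima. So $F=f(u)+|\nu|^2-\tau^2$ has $N\geq(d-1)^{n-d}/n$ non-degenerate critical points with a common value $c$ and a common index $j\geq1$.

Choose disjoint Morse charts $\{|y|\leq3\delta,\ |z|\leq3\delta\}$ around these points, in which $F=c+|y|^2-|z|^2$ and $z\in\R^j$. For small $\eps$, the multi-affine polynomial $P=f^{[\eps]}$, written in the coordinates $(u,\nu,\tau)$, satisfies $|P-F|<\delta^2$ on the charts. Put $X^\pm=\{P\leq c\pm2\delta^2\}$. In each chart the following hold.
\begin{itemize}
\item The disc $\{y=0\}$ lies in $X^+$, and its boundary lies in $X^-$.
\item The set $\{|z|\leq\delta\}$ misses $X^-$.
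\item The set $\{|y|=3\delta,\ |z|\leq\delta\}$ misses $X^+$.
\end{itemize}
As in Lemma~\ref{lem:wells}, each chart gives a continuous map $(X^+,X^-)\to(\Sph^j,\infty)$. It equals $z$ on the part $\{|z|<\delta\}$ of the chart, and $\infty$ elsewhere. It has degree $\pm1$ on the disc of that chart and is constant on the other discs. Hence
\[
b_j(X^+)+b_{j-1}(X^-)\geq\dim\HH_j(X^+,X^-)\geq N.
\]
By (F1), one of the two hypersurfaces $\{P=c\pm2\delta^2\}$ has $b\geq N/2$. \qed

\section{Conclusion and open problems}
In degree at least three, $b_0$ of a hypersurface is the only Betti number that is bounded for all multi-affine systems with a given degree and number of equations. Every other one is bounded exactly when the clique number is, and its largest value for a given large chromatic number $k$ is $(\Theta(d))^{(p+s-1)k}$. The following questions remain open.

\begin{enumerate}
\item For fixed $d\geq4$ and $k\to\infty$, Theorems~\ref{thm:upper} and~\ref{thm:lower} place the base of this exponential between $\lfloor d/2\rfloor$ and $4d$. What is its exact value? Is it still of order $d$ when $d$ is comparable to $k$?
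\item Our proof of Theorem~\ref{thm:clique} gives no explicit value of $M$. For fixed $d,s,p$, is $\log\beta_p(G;d,s)$ bounded by a polynomial in $\omega(G)$? Theorem~\ref{thm:super} excludes a linear bound when $d\geq4$ and $q\geq3$, but says nothing about $d=3$ or $q\in\{1,2\}$.
\end{enumerate}

\end{document}
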